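# Null curve hierarchies in every dimension, and their completeness exactly in Lorentzian signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Nicolodi realized the KdV hierarchy by motions of null curves in Minkowski 3-space. We give a closed formula for a commuting Hamiltonian hierarchy of motions of null curves in space forms of any dimension, signature and curvature. It also applies to curves that are null to higher order. For ordinary null curves we then prove a dichotomy. In Lorentzian signature, all the flows exist for all time for smooth periodic or decaying data. In every other signature, every flow except the shift of parameter has a solution that blows up in finite time.

## 1. Introduction

### Previous results

Musso and Nicolodi [MN] constructed local motions of null curves in $\mathbb R^{2,1}$ that induce the KdV hierarchy on the curvature; see also [AGL1]. The strongest extensions known to me are the following.

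* Musso and Pámpano [MP] obtained the KdV hierarchy in anti-de Sitter 3-space.
* Li [Li] studied null curve motions in higher-dimensional Minkowski space and found the Hirota–Satsuma system in $\mathbb R^{3,1}$. I rely on the account of this work in [AGL2].
* Del Amor, Giménez and Lucas [AGL2] constructed a commuting hierarchy in the flat four-dimensional spaces $\mathbb R^{3,1}$ and $\mathbb R^{2,2}$.

On the analytic side, the third-order two-component Hirota–Satsuma system is globally well posed for one sign of its coupling constant, even for rough data; see [F], [De] and the references there.

The curvature equations that appear below are known as formal integrable systems. They are constrained BKP hierarchies [DJKM, LW]. For null curves the first one is the vector Hirota–Satsuma system, whose Lax representation is given in [TW].

### Setting

Let $V$ be a real vector space with a nondegenerate scalar product. A *space form* $M$ of curvature $G$ is either $V$ itself ($G=0$) or the quadric $\langle x,x\rangle=1/G$ in $V$. Fix an integer $r\ge0$ and put
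$$h=2r+2,\qquad \sigma=(-1)^{r+1},\qquad D=d/ds .$$
A curve $\gamma(s)$ in $M$ with tangent $T=\gamma'$ is *$r$-null*, in its natural parameter, if
$$\langle T^{(j)},T^{(j)}\rangle=0\quad(0\le j<r),\qquad \langle T^{(r)},T^{(r)}\rangle=1. \tag{1}$$
The case $r=1$ is that of null curves parametrized by pseudo-arc, as in [MN]. We always assume that $M$ contains $r$-null curves.

The vectors $T,\dots,T^{(2r)}$ span a nondegenerate subspace (§3). Call its orthogonal complement in $T_\gamma M$ the *normal space*. A *framing* is a family of isometries $E(s)$ from a fixed scalar product space $W$ onto the normal space, parallel for the normal connection. It is unique up to a constant element of $O(W)$. The structure equations are
$$E'\xi=\langle q,\xi\rangle T\quad(\xi\in W),\qquad \mathcal D(T)=\sigma(Eq+G\gamma), \tag{2}$$
where $q$ takes values in $W$ and
$$\mathcal D=D^{2r+1}+\sum_{i=1}^r\big(u_iD^{2r+1-2i}+D^{2r+1-2i}u_i\big).$$
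We call $w=(u_1,\dots,u_r,q)$ the *curvature*.

For vector functions $f,g$, define the scalar pseudodifferential operator
$$\langle fD^{-1}g\rangle=\sum_{k\ge0}(-1)^k\langle f,g^{(k)}\rangle D^{-1-k}.$$
Write $P_+$ for the differential part of an operator $P$, and set
$$A=\mathcal D-\sigma\langle qD^{-1}q\rangle,\qquad L=AD,\qquad \Lambda=L^{1/h},\qquad B_n=(\Lambda^n)_+ .$$
Juxtaposition denotes composition, and $P(f)$ denotes $P$ applied to $f$.

### New results

**Theorem A.** For every space form $M$, every $r\ge 0$ and every odd $n\ge1$, consider
$$\gamma_t=B_n(\gamma). \tag{3}$$

1. The velocity is tangent to $M$ and preserves (1). Its components in the frame $(T,\dots,T^{(2r)},E)$ are differential polynomials in $w$.
2. Every motion (3) of $r$-null curves has a framing in which
$$L_t=[B_n,L],\qquad q_t=B_n(q). \tag{4}$$
This is a polynomial evolution system $w_t=X_n[w]$, independent of $G$. Conversely, every solution of (4) arises from a motion (3), starting at any framed curve with curvature $w(\cdot,0)$.
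3. The vector fields (3) commute on curves, and on framed curves, not only on curvatures.
4. On curves with fixed monodromy, each flow is Hamiltonian for the closed 2-form $\omega(Y,Z)=\oint\langle Y,dZ\rangle$. For $G=0$ the Hamiltonian is
$$\mathcal H_n=\frac{\sigma h}{2(n-h)}\oint\operatorname{res}\Lambda^{n-h}\,ds .$$

For $r=1$ we have $\mathcal D=D^3+2uD+u'$ with $u=\frac12\langle\gamma''',\gamma'''\rangle$. The flow $n=3$ is $\gamma_t=\gamma'''+\frac32u\gamma'$, and its Hamiltonian is $-2$ times the pseudo-arc length. It induces the vector Hirota–Satsuma system
$$u_t=-\tfrac12u'''-\tfrac32uu'-3\langle q,q'\rangle,\qquad q_t=q'''+\tfrac32uq' .$$
For $M=\mathbb R^{2,1}$ we have $W=0$ and $u=2\kappa$, and we recover the main theorem of [MN] (§5). For $r=0$ we recover the vector mKdV motion of [LP, SW].

Now let $r=1$, and consider two classes of smooth null curves $\gamma:\mathbb R\to M$.

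* **(P)** $\gamma(s+\ell)=g\gamma(s)$ for a fixed $\ell>0$ and a fixed isometry $g$ of $V$ preserving $M$, the *monodromy*. This includes closed curves.
* **(D)** $w\in H^\infty(\mathbb R)=\bigcap_kH^k(\mathbb R)$. Solutions in this class are required to have $w$ smooth in $t$ with values in $H^\infty$.

**Theorem B.** Let $r=1$, and let $M$ have any dimension $\ge3$ and any curvature.

1. Suppose $M$ is Lorentzian. For every odd $n$ and every initial curve in (P) or (D), equation (3) has a unique solution in the same class, defined for all $t\in\mathbb R$. Every Sobolev norm of $w$ is bounded uniformly in $t$, and $w(t)$ depends continuously on $w(0)$ in $H^\infty$. The flow maps for different $n$ commute.
2. Suppose $M$ has index at least $2$. For every odd $n\ge3$ there is a smooth solution of (3) in class (P) on a finite interval $[0,t_*)$ such that the geometric invariant $\langle q,q\rangle$ tends to $-\infty$ at some $s_*$ as $t\uparrow t_*$.

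Theorem A removes the restrictions on dimension and curvature in the hierarchies of [MN, MP, AGL2], and it covers all orders of nullity. To my knowledge, Theorem B is new for the hierarchy already in dimension four. I claim no novelty for the third-order flow taken alone, and no improvement of the low-regularity results in [F, De].

## 2. Operator identities

We use the standard calculus of formal pseudodifferential operators [Di]. Write $P_-=P-P_+$, and let $\operatorname{res}P$ be the coefficient of $D^{-1}$. Then $\operatorname{res}P^*=-\operatorname{res}P$, and $\operatorname{res}[P,Q]$ is a total derivative. Hence $\operatorname{Tr}=\int\operatorname{res}$ is a trace.

For a differential operator $P$,
$$(PfD^{-1}g)_-=P(f)D^{-1}g,\qquad (fD^{-1}gP)_-=fD^{-1}P^*(g). \tag{5}$$
We also use
$$D^{-1}f'D^{-1}=fD^{-1}-D^{-1}f. \tag{6}$$
Lagrange's concomitant is $J_P(f,g)=\operatorname{res}(D^{-1}gPfD^{-1})$. It satisfies
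$$J_P(f,g)'=gP(f)-fP^*(g). \tag{7}$$

Since $A^*=-A$, we have $L^*=DLD^{-1}$, and so $\Lambda^*=-D\Lambda D^{-1}$. For odd $n$, the operator $\Lambda^nD^{-1}$ is therefore self-adjoint and has zero residue. Thus $B_n=C_nD$, where $C_n=(\Lambda^nD^{-1})_+$ is self-adjoint. For any constant linear combination $B$ of the $B_n$ with $n$ odd, it follows that
$$B(1)=0,\quad DB=-B^*D,\quad J_B(1,f')=B(f),\quad J_B(f,f')=fB(f). \tag{8}$$
In each of the last two identities, the two sides have the same derivative by (7). They are also local in $f$ and vanish for $f=0$, so they agree.

## 3. The Lax operator of a curve

In §3 and §§4.1–4.4 we take $M=V$. Quadrics are treated in §4.5.

Put $g_{ij}=\langle T^{(i)},T^{(j)}\rangle$. If all $g_{ij}$ with $i+j=k$ vanish, then by Leibniz's rule those with $i+j=k+1$ alternate in sign. By symmetry they vanish when $k+1$ is odd. So (1) is equivalent to
$$g_{ij}=0\quad(i+j<2r),\qquad g_{ij}=(-1)^{r-i}\quad(i+j=2r).$$
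It is also equivalent to
$$S:=\langle TD^{-1}T\rangle=(-1)^rD^{-2r-1}+\text{lower order terms}. \tag{9}$$
In particular, the span $\mathcal O$ of $T,\dots,T^{(2r)}$ is nondegenerate, of signature $(r+1,r)$.

Fix a basis $\xi_a$ of $W$, and write $E_a=E\xi_a$ and $q_a=\langle q,\xi_a\rangle$. The vector $E_a'$ lies in $\mathcal O$ and is orthogonal to $T,\dots,T^{(2r-1)}$, so it is a multiple of $T$. This defines $q$. A framing is thus characterized by
$$E_a'=q_aT,\qquad\langle E_a,T\rangle=0,\qquad\langle E_a,E_b\rangle=\langle\xi_a,\xi_b\rangle; \tag{10}$$
orthogonality to the rest of $\mathcal O$ follows by differentiation.

Since $\langle T^{(2r+1)},E_a\rangle=\sigma q_a$, there is a unique monic differential operator $\mathcal D$ of order $2r+1$ with $\mathcal D(T)=\sigma Eq$. The construction rests on the next identity.

**Lemma 1.** $AS=(-1)^r$. Consequently $\mathcal D$ is skew-adjoint, as asserted in §1, and
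$$L^{-1}=(-1)^rD^{-1}\langle\gamma'D^{-1}\gamma'\rangle. \tag{11}$$

*Proof.* By (10), $D\langle E_aD^{-1}T\rangle=q_aS$. That is,
$$\langle E_aD^{-1}T\rangle=D^{-1}q_aS. \tag{12}$$
By (5) and (12),
$$(\mathcal DS)_-=\sigma\langle (Eq)D^{-1}T\rangle=\sigma\langle qD^{-1}q\rangle S.$$
By (9), $(\mathcal DS)_+=(-1)^r$. Hence $AS=(-1)^r$. As $S^*=-S$, both $A$ and $\mathcal D=A_+$ are skew-adjoint. ∎

**Lemma 2.** Every smooth $w$ is the curvature of a framed $r$-null curve, unique up to isometry.

*Proof.* Let $\mathcal Z$ be the solution space of the linear system
$$\mathcal D(y)=\sigma\langle q,\zeta\rangle,\qquad\zeta'=yq,$$
where $y$ is scalar and $\zeta$ is $W$-valued. By (7), the quadratic form $\langle\zeta,\zeta\rangle-\sigma J_{\mathcal D}(y,y)$ is independent of $s$.

In the variables $y,\dots,y^{(2r)}$, the matrix of $-\sigma J_{\mathcal D}$ has entries $0$ for $i+j>2r$ and $(-1)^{r-i}$ for $i+j=2r$. Its inverse therefore has entries $0$ for $i+j<2r$ and $(-1)^{r-i}$ for $i+j=2r$.

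Give $\mathcal Z^*$ the dual form, which makes it isometric to $V$. The functionals $T(s)=y(s)$ and $E(s)\xi=\langle\zeta(s),\xi\rangle$ satisfy (1), (2) and (10). Integrating $T$ gives the curve.

For uniqueness, the frame $F=(T,\dots,T^{(2r)},E)$ satisfies a linear equation $F'=F\mathsf K[w]$. By Lemma 1 and Leibniz's rule, its Gram matrix is a universal differential polynomial $\Gamma[w]$. So $w$ determines $F$ up to a constant isometry. ∎

## 4. Proof of Theorem A

### 4.1. The constraints are preserved

Let $B=Q_+$, where $Q$ is a constant linear combination of odd powers of $\Lambda$. Define
$$\dot\gamma=B(\gamma),\qquad\dot q=B(q),\qquad\dot E_a=J_B(q_a,T). \tag{13}$$
By (2) and $B(1)=0$, the components of $\dot\gamma$ and $\dot E_a$ in the frame $F$ are differential polynomials in $w$.

**Lemma 3.** The variation (13) satisfies the linearizations of (1) and (10), and it induces $\dot L=[B,L]$.

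*Proof.* By (8), $\dot T=-B^*(T)$. Hence (5) gives $\dot S=-(B^*S+SB)_-$. By (11), $Q$ commutes with $D^{-1}S$, so
$$B^*S+SB=-D[B,D^{-1}S]=D[Q_-,D^{-1}S].$$
The last operator has order at most $-2r-3$. Therefore
$$\dot S=-(B^*S+SB),\qquad\operatorname{ord}\dot S\le-2r-3. \tag{14}$$
So (9), and with it (1), is preserved.

Next, (7) gives $(\dot E_a)'=\dot q_aT+q_a\dot T$. This is the linearization of the first condition in (10).

For the second condition, (5) and (12) give, after taking an adjoint,
$$\langle E_a,\dot T\rangle=-\operatorname{res}(D^{-1}q_aSB)=\operatorname{res}(B^*Sq_aD^{-1}).$$
By the definition of $J_B$, we have $\langle\dot E_a,T\rangle=\operatorname{res}(SBq_aD^{-1})$. The sum of the two is $-\operatorname{res}(\dot Sq_aD^{-1})=0$.

For the third condition, (12) gives $\langle E_b,\dot E_a\rangle=\operatorname{res}(D^{-1}q_bSBq_aD^{-1})$. Exchange $a$ and $b$, take the adjoint, and add:
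$$\langle E_b,\dot E_a\rangle+\langle E_a,\dot E_b\rangle=-\operatorname{res}(D^{-1}q_b\dot Sq_aD^{-1})=0 .$$

Thus $(\gamma+\epsilon\dot\gamma,\,E+\epsilon\dot E,\,q+\epsilon\dot q)$ satisfies (1) and (10) modulo $\epsilon^2$. The definition of $\mathcal D$ and the proof of Lemma 1 are algebraic, so they apply over $\mathbb R[\epsilon]/(\epsilon^2)$. With (14) they give
$$\dot A=-A\dot SS^{-1}=BA+AB^* .$$
Hence $\dot L=[B,L]$ by (8). ∎

This proves part 1. It also shows that (4) is a consistent system $w_t=X_n[w]$, namely $\mathcal D_t=(B_nA+AB_n^*)_+$ and $q_t=B_n(q)$.

### 4.2. Motions and solutions of (4)

Let $\gamma(s,t)$ be a motion, and choose any smooth family of framings. Both $E_t$ and $\dot E$ satisfy the linearization of (10) for the same $\gamma_t$. So $E_t-\dot E=E\Omega$, where $\Omega(t)\in\mathfrak{so}(W)$ is independent of $s$.

Replace $E$ by $ER(t)$, where $R_t=-\Omega R$ and $R(0)=1$. Then $E_t=\dot E$, and (4) follows from Lemma 3. This *adapted* framing is uniquely determined by its initial value.

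For the converse, write (13) as $\dot\gamma=F\mathsf v[w]$ and $\dot F=F\mathsf P[w]$. Let $\mathsf e$ be the first coordinate vector, so that $\gamma'=F\mathsf e$. By Lemma 3,
$$\mathsf v'+\mathsf K\mathsf v=\mathsf P\mathsf e,\qquad \dot{\mathsf K}=\mathsf P'+[\mathsf K,\mathsf P],\qquad\dot\Gamma=\mathsf P^{\top}\Gamma+\Gamma\mathsf P \tag{15}$$
along every framed curve. By Lemma 2, these are identities between differential polynomials.

Given a solution $w$ of (4), the first two identities make the linear system
$$\gamma_s=F\mathsf e,\qquad F_s=F\mathsf K,\qquad\gamma_t=F\mathsf v,\qquad F_t=F\mathsf P \tag{16}$$
compatible. Solve it with the given initial framed curve. By the third identity, $\Gamma[w]$ and the Gram matrix of $F$ satisfy the same linear ODE in $t$, so they agree. Hence $\gamma(\cdot,t)$ is $r$-null with curvature $w(\cdot,t)$. This proves part 2.

### 4.3. Commutativity

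Consider the polynomial ring generated by the entries of $\gamma$, $F$ and all $w^{(j)}$. The structure equations define $D$ on this ring. Formula (13) with $B=B_n$ defines a derivation $\partial_n$, which commutes with $D$ by (15).

The Lax equations imply the Zakharov–Shabat identity [Di]:
$$\partial_nB_l-\partial_lB_n=\big([B_n,\Lambda^l]-[B_l,\Lambda^n]\big)_+=[B_n,B_l].$$
Therefore the derivation $Z=[\partial_n,\partial_l]$ annihilates $\gamma$, $q$ and $L$.

It remains to treat $E$. Write $q=\sum q^a\xi_a$. Applying $Z$ to (2) gives $(ZE_a)'=0$ and $\sum_aq^aZE_a=0$. Hence $\sum_a(q^a)^{(j)}ZE_a=0$ for all $j$. The Wronskian of the $q^a$ is a nonzero element of our ring, which is an integral domain. So $ZE_a=0$, and part 3 follows.

### 4.4. Hamiltonians

Parametrize curves by an arbitrary regular parameter $x$ with fixed period and monodromy. The form $\omega$ is skew, and it is constant on the affine space of such maps, so it is closed.

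Since $D_s^{-1}=D_x^{-1}\frac{ds}{dx}$, both $\operatorname{Tr}$ and the right side of (11) are independent of the parameter. We may therefore vary (11) at fixed $x$, taking $x=s$ on the base curve.

Put $j=n-h$, which is odd and hence nonzero. For a variation $Y$ through $r$-null curves,
$$
\begin{aligned}
\delta\operatorname{Tr}\Lambda^j&=-\frac jh\operatorname{Tr}\big(\Lambda^n\,\delta(L^{-1})\big)\\
&=\frac{\sigma j}h\operatorname{Tr}\Big(\Lambda^nD^{-1}\big(\langle Y'D^{-1}T\rangle+\langle TD^{-1}Y'\rangle\big)\Big)\\
&=\frac{2\sigma j}h\oint\langle C_n(T),Y'\rangle\,ds .
\end{aligned}
$$
The last step uses (5) and $C_n^*=C_n$. Since $C_n(T)=B_n(\gamma)$, this says $d\mathcal H_n(Y)=\omega(B_n(\gamma),Y)$, which is part 4.

### 4.5. Nonzero curvature

Let $M$ be a quadric, and put $q_0=|G|^{1/2}$. A framed curve in $M$ becomes a framed curve in $V$ when we adjoin the normal vector $E_0=q_0\gamma$. The extra curvature component is the constant $q_0$. This gives (2), and it shows that the Lax operator of $\gamma$ as a curve in $V$ is $\hat L=L-\sigma G$. Hence
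$$B_n=\sum_{0\le j<n/h}\binom{n/h}{j}(\sigma G)^j\,\hat B_{n-jh}.$$
So (3) is a constant linear combination of the flows in $V$.

By (8), $\dot q_0=0$ and $\dot E_0=J_B(q_0,\gamma')=q_0\dot\gamma$. The conditions "$q_0$ is constant" and "$E_0=q_0\gamma$" are therefore preserved. They imply $\gamma\in M$. Parts 1–4 now follow by restriction, with the same linear combination of Hamiltonians. ∎

## 5. Conserved integrals for null curves

From now on $r=1$, so
$$L=D^4+2uD^2+u'D-\langle qD^{-1}q\rangle D .$$
Give $D$ weight $1$, and give $u$ and $q$ weight $2$. Then $X_n$ is homogeneous of weight $n+2$. By (4), the integrals
$$I_k=(-1)^{k+1}\frac4{2k+3}\operatorname{Tr}\Lambda^{2k+3}\qquad(k\ge0)$$
are conserved by every flow. Their densities are $O(W)$-invariant and have weight $2k+4$. For odd $j$ put
$$c_j=\Big(\frac{1+i}2\Big)^j+\Big(\frac{1-i}2\Big)^j\neq0 .$$

**Lemma 4.** The linear part of $X_n$ is $(c_nu^{(n)},q^{(n)})$. Moreover,
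$$I_k=\int\Big(\frac{c_{2k-1}}4\,(u^{(k)})^2+\langle q^{(k)},q^{(k)}\rangle+\text{terms of degree}\ge3\Big)ds .$$

*Proof.* Take $q=0$ and, formally, $u=e^{\lambda s}$. The part of $\Lambda^j$ linear in $u$ has the form $e^{\lambda s}x_j(D)$. The relation $[L,\Lambda^j]=0$ gives
$$x_j(z)=\frac{(z+\lambda)^j-z^j}{(z+\lambda)^4-z^4}\,(2z^2+\lambda z)=\frac{z\big((z+\lambda)^j-z^j\big)}{\lambda\big((z+\lambda)^2+z^2\big)},$$
expanded at $z=\infty$. The last denominator vanishes at $z_\pm=\lambda(-1\pm i)/2$. At these points, for odd $j$,
$$(z+\lambda)^j-z^j=c_j\lambda^j,\qquad z(z+\lambda)=-\lambda^2/2 .$$

Summing the two residues shows that the coefficient of $z^{-1}$ in $x_n$ is $c_n\lambda^{n-1}/2$. The $D^2$ coefficient of $L_t=[L,(\Lambda^n)_-]$ gives $u_t=2(\operatorname{res}\Lambda^n)'$. This proves the first claim, since the claim for $q$ is clear.

Now put $\alpha=(2k+3)/4$ and $j=2k-1$. Then
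$$\delta\operatorname{Tr}\Lambda^{2k+3}=\alpha\operatorname{Tr}(\delta L\,\Lambda^j).$$
The linear term of the density is a total derivative. There is no term bilinear in $u$ and $q$, because $L$ is even in $q$. The term quadratic in $q$ is
$$-\alpha\operatorname{Tr}\big(\langle qD^{-1}q\rangle D^{2k}\big)=\alpha(-1)^{k+1}\int\langle q^{(k)},q^{(k)}\rangle\,ds.$$

For the term quadratic in $u$, take $\delta u=e^{-\lambda s}$. The symbol of $\delta L\,e^{\lambda s}x_j(D)$ is $(z+\lambda)(2z+\lambda)x_j(z)$. For $j\ge-1$ its only finite poles are $z_\pm$, and their residues sum to $-c_j\lambda^{2k}/2$. So the variational derivative has linear part $-\frac\alpha2c_ju^{(2k)}$. This gives the stated coefficient. ∎

If $4\mid k$, then $c_{2k-1}/4=2^{-k-1}>0$. In particular,
$$I_0=\int\big(\tfrac12u^2+\langle q,q\rangle\big)ds.$$

**Recovering [MN].** If $W=0$ and $u=2\kappa$, then $2X_3$ is the KdV flow $\kappa_t=-\kappa'''-6\kappa\kappa'$. A homogeneous polynomial symmetry of KdV is determined by its linear part, because $(\sum_1^d\lambda_i)^3-\sum_1^d\lambda_i^3$ is a nonzero polynomial for $d\ge2$. Hence $-X_n/c_n$ is the KdV flow of order $n$.

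## 6. Proof of Theorem B(1)

If $M$ is Lorentzian, then $W$ is positive definite. In class (P), the curvature satisfies
$$u(s+\ell)=u(s),\qquad q(s+\ell)=Rq(s)$$
for some $R\in O(W)$. We then work in Sobolev spaces of such functions and integrate over one period. Invariant densities are periodic, so integration by parts is valid. In either class, $\|\cdot\|_k$ denotes the $H^k$ norm. Write $X=X_n$.

Existence uses classical parabolic regularization. Uniqueness adapts the relative entropy method of Dafermos and DiPerna [Da].

### 6.1. Coercivity

**Lemma 5.** Let $k\ge1$, and let $\rho$ be an invariant density of weight $2k+4$ whose monomials have degree at least $3$. Modulo total derivatives, $\rho$ involves only derivatives of order at most $k-1$. For every $\eta>0$,
$$\Big|\int\rho\,ds\Big|\le\eta\|w\|_k^2+C(\eta,\|w\|_0).$$

*Proof.* A monomial of degree $d$ contains $2k+4-2d\le2k-2$ derivatives. Integration by parts gives the first claim, and averaging over $O(W)$ keeps all terms invariant.

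Apply Hölder's inequality and the Gagliardo–Nirenberg inequality
$$\|w^{(j)}\|_{L^d}\le C\|w\|_0^{1-\theta}\|w\|_k^\theta,\qquad\theta=\frac{j+\frac12-\frac1d}{k}.$$
The total exponent of $\|w\|_k$ is $2-\frac{3(d-2)}{2k}<2$. Young's inequality finishes the proof. ∎

Thus $I_0$ is equivalent to $\|w\|_0^2$, and for $4\mid k$,
$$\|w\|_k^2\le C_kI_k(w)+C(k,\|w\|_0). \tag{17}$$
Every smooth solution therefore has all its Sobolev norms bounded uniformly in time.

### 6.2. Existence

For $0<\epsilon\le1$ consider
$$w_t=X[w]-\epsilon(-D^2)^nw .$$
For $l\ge n+1$, the map $X:H^l\to H^{l-n}$ is Lipschitz on bounded sets. The semigroup of the last term maps $H^{l-n}$ to $H^l$ with norm $O(1+(\epsilon t)^{-1/2})$. Duhamel's formula and parabolic smoothing give a smooth solution, which continues as long as $\|w\|_{n+1}$ stays bounded.

Along this solution $I_0$ is nonincreasing. For $4\mid k$, the identity $I_k'(w)X[w]=0$ gives
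$$\frac{dI_k}{dt}=-\epsilon\int\Big(2^{-k}(u^{(k+n)})^2+2|q^{(k+n)}|^2+\rho\Big)ds,$$
where $\rho$ has weight $2(k+n)+4$ and degree at least $3$. By Lemma 5, $dI_k/dt\le\epsilon\, C(k,\|w(0)\|_0)$.

By (17), the solutions exist for all $t\ge0$. On bounded time intervals they are bounded in every $H^k$, uniformly in $\epsilon$, and so are their time derivatives. By Arzelà–Ascoli, a subsequence converges locally, with all $s$-derivatives, as $\epsilon\to0$.

The limit solves $w_t=X[w]$ and obeys the same bounds. The equation then shows that it is smooth in $t$ with values in $H^\infty$. Replacing $X$ by $-X$ treats negative times.

### 6.3. Stability

**Lemma 6.** Let $k\ge n$ with $4\mid k$. On a compact time interval containing $0$, suppose that
$$w_t=X[w],\qquad\tilde w_t=X[\tilde w]+f,$$
with $w$ and $\tilde w$ in a bounded subset of $H^\infty$. Then $z=\tilde w-w$ satisfies
$$\|z(t)\|_k\le C\big(\|z(0)\|_k+\sup\|f\|_k\big).$$

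*Proof.* Put $\mathcal E=I_k(\tilde w)-I_k(w)-I_k'(w)z$. By Lemmas 4 and 5,
$$\mathcal E=\int\big(2^{-k-1}(z_u^{(k)})^2+|z_q^{(k)}|^2\big)ds+O(\|z\|_{k-1}^2).$$
Hence, for large $C_0$, the quantity $\mathcal E+C_0\|z\|_0^2$ is equivalent to $\|z\|_k^2$.

Differentiating the identity $I_k'(w)X[w]=0$ in the direction $z$ gives
$$I_k''(w)(X[w],z)=-I_k'(w)X'[w]z.$$
Therefore
$$\frac{d\mathcal E}{dt}=\big(I_k'(\tilde w)-I_k'(w)\big)f-I_k'(w)\big(X[\tilde w]-X[w]-X'[w]z\big).$$
The first term is $O(\|z\|_k\|f\|_k)$. In the second, the variational derivative of $I_k$ at $w$ is a bounded function, and the Taylor remainder has $L^1$ norm $O(\|z\|_k^2)$.

Since $k\ge n$, we also have $\big|\frac d{dt}\|z\|_0^2\big|\le C(\|z\|_k^2+\|f\|_0^2)$. Gronwall's inequality completes the proof. ∎

Lemma 6 and (17) give uniqueness and continuous dependence for (4).

### 6.4. Commutation of the flow maps

Let $\Phi_t$ and $\Psi_\tau$ be the flows of $X_n$ and $X_l$, and put $w=\Phi_tw_0$. Since $X_n$ and $X_l$ commute, $w+\tau X_l[w]$ solves the $n$-th equation up to an error that is $O(\tau^2)$ in every $H^k$. Its initial value is $\Psi_\tau w_0+O(\tau^2)$. By Lemma 6,
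$$\Phi_t\Psi_\tau w_0=w+\tau X_l[w]+O(\tau^2).$$
Apply this at each point of the $\Psi$-orbit of $w_0$. It shows that $\tau\mapsto\Phi_t\Psi_\tau w_0$ solves the $l$-th equation. By uniqueness, $\Phi_t\Psi_\tau=\Psi_\tau\Phi_t$. The two equations also show that this function is smooth in $(s,t,\tau)$.

### 6.5. Return to curves

Theorem A(2) lifts $w$ to a motion. It is defined for all $t$ because (16) is linear.

In class (P), consider the transformation
$$(\gamma,E)(s,t)\longmapsto(g^{-1}\gamma,\ g_*^{-1}ER)(s+\ell,t).$$
It preserves the curvature of our solution and its initial framed curve. By uniqueness for (16), it fixes the solution. So the monodromy is preserved.

Conversely, for any motion in class (P), this transformation fixes the adapted framing, since that framing is determined by its initial value. The curvature thus stays in the function space used above. Uniqueness of the motion, in both classes, follows from Lemma 6 and (16).

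Finally, by §4.3 the systems (16) for $t$ and $\tau$ are compatible over $w(s,t,\tau)$. Their common solution shows that the flows of curves commute. ∎

## 7. Proof of Theorem B(2)

If $M$ has index at least $2$, then $W$ contains a vector $e$ with $\langle e,e\rangle=-1$. Fix an odd $n\ge3$, and write $B=B_n$. We use the classical Moutard transformation, which is the Darboux transformation of the BKP hierarchy.

**Lemma 7.** Let $(u,0)$ solve (4). Let $\varphi>0$ satisfy $\varphi_t=B(\varphi)$, and suppose that $y=\varphi'$ satisfies
$$\mathcal D(y)=0,\qquad (y')^2-2yy''-2uy^2=4. \tag{18}$$
Then
$$\tilde u=u+4(\log\varphi)'',\qquad\tilde q=4e/\varphi$$
also solves (4).

*Proof.* Put $\chi=1/\varphi$ and $U=1-2\chi D^{-1}y$. From (6) we obtain
$$U^{-1}=1-2\varphi D^{-1}\chi'=D^{-1}U^*D,\qquad D^{-1}yU^{-1}=-\varphi^2D^{-1}\chi'. \tag{19}$$
Hence $\tilde L:=ULU^{-1}=\tilde AD$, where $\tilde A=U\mathcal DU^*$ is skew-adjoint.

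Since $\mathcal D(y)=0$, the operator
$$N=\mathcal DyD^{-1}=yD^2+3y'D+3y''+2uy$$
is differential. By (18), $N^*(y)=2yy''-(y')^2+2uy^2=-4$. Now
$$\tilde A=\mathcal D+2N\chi-2\chi N^*-4\chi D^{-1}yN\chi,$$
so (5) gives
$$\tilde A_-=16\chi D^{-1}\chi=-\langle\tilde qD^{-1}\tilde q\rangle.$$
The $D^2$ coefficient of $\tilde L$ is $2u+8(\log\varphi)''$. Thus $\tilde L$ is the Lax operator of $(\tilde u,\tilde q)$.

We have $\tilde L_t=[\tilde B,\tilde L]$ with $\tilde B=(UB+U_t)U^{-1}$. Since $y_t=-B^*(y)$, identity (7) gives
$$UB+U_t=P-2\chi_tD^{-1}y,$$
where $P=B-2\chi J_B(\cdot,y)$ is a differential operator. By (8), $P(\varphi)=-\varphi_t$. Using (5) and (19),
$$\tilde B_-=\big(-2P(\varphi)+2\chi_t\varphi^2\big)D^{-1}\chi'=0 .$$
The difference $\tilde B-U\Lambda^nU^{-1}$ has negative order. Therefore $\tilde B=(\tilde L^{n/4})_+$.

Finally, the negative part of $\tilde BU=UB+U_t$ reads $\tilde B(\chi)D^{-1}y=\chi_tD^{-1}y$. By (18), the zeros of $y$ in $s$ are simple. So $\chi_t=\tilde B(\chi)$, which is the equation for $\tilde q$. ∎

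It remains to find a periodic $\varphi$ that starts positive and later vanishes.

**Initial data.** Let $\mu=\pm1$, with the sign to be chosen below. Take a smooth $\ell$-periodic function $y$ such that:

* $y=2\sin s+\mu(1-\cos s)$ near $s=0$;
* $y$ has exactly one other zero in each period, and $y'=-2$ there;
* $y$ has mean zero.

Define
$$u_0=\frac{(y')^2-2yy''-4}{2y^2}.$$
The numerator and its derivative $-2yy'''$ both vanish at the zeros of $y$. So $u_0$ is smooth. Differentiating $(y')^2-2yy''-2u_0y^2=4$ gives $\mathcal D(y)=0$. Near $s=0$ we have $u_0=\frac12$. A primitive of $y$ is periodic and attains its minimum at $s=0$.

**Evolution.** Let $\beta_0$ be a null curve in $\mathbb R^{2,1}$ with curvature $u_0$. By Lemma 2 it lies in class (P), with some monodromy $g$. Let $\beta(s,t)$ be its global evolution under (3), given by Theorem B(1).

The components of $\beta_0'$ span $\ker\mathcal D$. Hence $y=\langle\beta_0',c\rangle$ for a constant vector $c$. Put
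$$\varphi=\langle\beta,c\rangle+C .$$
Then $\varphi_t=B(\varphi)$ and $\mathcal D(\varphi')=0$. Expanding $c$ in the frame $\beta',\ \beta'',\ \beta'''+u\beta'$ gives
$$\langle c,c\rangle=(\varphi'')^2-2\varphi'\varphi'''-2u(\varphi')^2 .$$
This equals $4$ at $t=0$, so (18) holds for all $t$.

The affine function $x\mapsto\langle gx-x,c\rangle$ vanishes on $\beta_0$, which lies in no plane. It therefore vanishes identically. So $\varphi$ is $\ell$-periodic for all $t$.

**The minimum decreases.** Write $n=2k+1$ and $\alpha=n/4$. At $t=0$ and near $s=0$ we have $L=D^4+D^2$. Hence
$$B=b(D^2)D,\qquad b(x)=\sum_{j=0}^k\binom\alpha jx^{k-j}.$$
It follows that
$$\varphi_t(0,0)=\mu\big(b(0)-b(-1)\big)=\mu\left[\binom\alpha k-\binom{\alpha-1}k\right]=\mu\binom{\alpha-1}{k-1}.$$
This is nonzero, because $k\ge1$ and $\alpha\notin\mathbb Z$. Choose $\mu$ to make it negative. For a small $t_1>0$ we can then choose $C$ so that
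$$\varphi(0,t_1)<0<\varphi(0,0)=\min_s\varphi(s,0).$$

**Blow-up.** Let $t_*\in(0,t_1)$ be the first time at which $\varphi$ has a zero, say at $s_*$. Lemma 7 gives a smooth periodic solution of (4) on $[0,t_*)$. By Theorem A(2) and the monodromy argument of §6.5, it is the curvature of a motion (3) in $M$ of class (P). Along this motion,
$$\langle\tilde q,\tilde q\rangle(s_*,t)=-\frac{16}{\varphi(s_*,t)^2}\longrightarrow-\infty\qquad(t\uparrow t_*).$$
By (2), this invariant is a polynomial in the first four derivatives of the curve. So the motion has no smooth continuation to $t_*$. ∎

**Example.** For $n=3$, the hypotheses of Lemma 7 hold for
$$u=4\operatorname{sech}^2(s-2t),\qquad\varphi=s^2-2s\tanh(s-2t)+\tfrac34,$$
as long as $\varphi>0$. This function is positive at $t=0$, while $\varphi(-1,t)\to-\frac14$ as $t\to\infty$. It gives an explicit finite-time blow-up in class (D).
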